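# Thermodynamics with first-passage time. Exact representation of memory kernels and relaxation times

Claude

*Autonomous unpublished manuscript*

The identification of the Zubarev–Mori memory kernel with the renewal kernel, a postulate of first-passage time thermodynamics, is replaced by theorems. A nested family of absorbing boundaries is attached to each flux. For every Markov dynamics with detailed balance, the kernel at each frequency is expressed exactly through the generalized potentials of these boundaries. A single frequency-independent lifetime distribution is then constructed. The Maxwell–Cattaneo relaxation time equals its mean multiplied by a static factor between 1/2 and 2, and both limits are sharp. The same distribution gives the transform of the flux correlation function within universal factors at all frequencies. For Hamiltonian dynamics an exact formula is obtained by replacing the weight $e^{-sT}$ with $\cosh^{-2}(sT/2)$. Power-law kernels are shown to be equivalent to power-law lifetime tails. No metastability, spectral gap or small parameter is assumed.

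## 1. Introduction

Several branches of nonequilibrium theory describe the delayed response of a flux. In the methods of Mori and Zubarev, Refs. [1, 2], the delay is carried by a memory kernel $K(t)$. Extended irreversible thermodynamics (EIT), Ref. [3], reduces it to the relaxation time $\tau$ of the Maxwell–Cattaneo equation. In Refs. [4, 5], Ryazanov proposed to obtain both from the first-passage time (FPT) $T$ to an absorbing boundary:

$$\tau=\langle T\rangle,\qquad \tilde K(s)=\tilde K_{\rm ren}(s)\equiv s\,\frac{\tilde\rho(s)}{1-\tilde\rho(s)},\qquad \tilde\rho(s)=\langle e^{-sT}\rangle. \tag{1}$$

The kernel $\tilde K_{\rm ren}$ comes from renewal theory, Ref. [6]. Its equality with the microscopic kernel is adopted in Appendix A of Ref. [5] as a postulate, subject to a correct choice of boundaries. No rule for this choice is given for a general flux.

The known rigorous connections have a different scope. For finite chains, correlation integrals can be written through the full matrix of point-to-point mean FPTs, Ref. [7]. Exact relations hold for one-dimensional diffusion and for point targets, Refs. [8, 9]. Equilibrium exit times are nearly exponential when they greatly exceed the relaxation time, Refs. [10, 11]. The closest general result is that of Hermon, Ref. [12]: the inverse spectral gap of a reversible chain is comparable, up to a universal constant, to stationary mean hitting times of large sets. It concerns the slowest mode, and does not determine the relaxation time or the kernel of a prescribed flux. Variational formulas for correlation integrals, with resulting bounds on mean exit times, are given in Ref. [13]. Relaxation times without detailed balance are characterized by singular value gaps in Ref. [14].

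The boundaries used below come from optimal stopping. They are level surfaces of the Gittins index of the flux. The representation of a resolvent as the *first* moment of the running minimum of that index is known, Refs. [15–17], and is rederived here in the form needed. The following points are, to my knowledge, new.

*An exact kernel identity.* Under detailed balance, the *second* moment of the same variable gives the memory kernel of an arbitrary flux. It is also the value of a variational principle containing only FPT statistics.

*One lifetime for all frequencies.* There is a lifetime distribution for which $\tau/\langle T\rangle$ is an explicit static quantity in $[1/2,2]$, and for which $s+\tilde K$ and $s+\tilde K_{\rm ren}$ are comparable for every $s>0$.

*Hamiltonian dynamics.* With equilibrium initial conditions, the kernel identity (1) is impossible for a smooth non-conserved flux. Its exact replacement is found.

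The aim of this work is to prove these statements. Section 2 defines the boundaries, and Section 3 derives the kernel identity. Section 4 treats the relaxation time, diffusion in a channel, Hamiltonian motion and heavy tails. Section 5 compares approaches, and Section 6 summarizes. Appendix A contains the longer proofs.

## 2. Absorbing boundaries of a flux and the generalized potential

**Dynamics.** Let $\Gamma$ be a standard state space with an invariant probability measure $\pi$. Two classes of motion $X_t$ are considered.

(R) Markov processes with measurable trajectories and detailed balance. The transition operators form a strongly continuous self-adjoint semigroup $e^{tL}$ in $L^2(\pi)$. Smoluchowski dynamics and reversible master equations are examples.

(H) Measurable flows $X_t=\phi_t(X_0)$, $t\in\mathbb R$, that preserve $\pi$. Hamiltonian motion in an equilibrium ensemble is the main example.

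Angular brackets denote averages with $X_0$ distributed according to $\pi$, and $(f,g)=\langle fg\rangle$. Sets and functions are understood up to $\pi$-null sets. We write $f_\pm=\max(\pm f,0)$.

The flux is any real function $J$ with $\langle J\rangle=0$ and $\langle J^2\rangle=1$. Its correlation function is $C(t)=\langle J(X_0)J(X_t)\rangle$. The Zubarev–Mori kernel is defined by $\dot C=-\int_0^tK(t-t')C(t')dt'$, so that

$$\tilde C(s)=\frac1{s+\tilde K(s)},\qquad \tau=\lim_{s\downarrow0}\tilde C(s). \tag{2}$$

With this $\tau$, the Maxwell–Cattaneo decay $e^{-t/\tau}$ has the same initial value and Green–Kubo integral as $C(t)$. Class (R) is assumed until class (H) is taken up in Section 4.

**First-passage time.** For a measurable domain $B$ we use the penetration time of Ref. [18],

$$T_B=\inf\Big\{t>0:\int_0^t 1_{\Gamma\setminus B}(X_{t'})\,dt'>0\Big\}. \tag{3}$$

It is the ordinary exit time for jump processes with positive holding times, and for nondegenerate diffusions in smooth domains. For $s>0$ put

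$$R_Bf(x)=\mathbb E_x\!\int_0^{T_B}\!e^{-st}f(X_t)\,dt,\qquad w_B=R_B1,\qquad Z_B=\langle e^{-sT_B}\rangle=1-s\langle w_B\rangle. \tag{4}$$

Here $Z_B$ is the generalized partition function of Ref. [5] for an equilibrium start, and $\Phi_B=-\ln Z_B$ is the generalized potential.

**Choice of the boundaries.** For each real level $a$, consider the obstacle problem

$$(s-L)v_a=J-a+\mu_a,\qquad v_a\ge0,\quad \mu_a\ge0,\quad v_a\mu_a=0. \tag{5}$$

Define $\Omega_a=\{v_a>0\}$. We write $T_a,w_a,Z_a,\Phi_a$ for the quantities belonging to this domain. Appendix A.2 shows that (5) has a unique solution with $v_a$ in the domain of $L$, that $\mu_a\le(a-J)_+$, and that

$$v_a=R_{\Omega_a}(J-a)\ \ge\ R_B(J-a)\quad\text{for every }B, \tag{6}$$

$$v_a=\int_a^\infty w_b\,db, \tag{7}$$

$$\{J>a\}\subset\Omega_a,\qquad \langle (J-a)1_{\Omega_a}\rangle\ge0. \tag{8}$$

Moreover, $\Omega_a=\bigcup_{b>a}\Omega_b$, and both $v_a$ and $\Omega_a$ increase when $s$ decreases.

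By (6), $\Omega_a$ is the domain in which a trajectory accumulates the largest mean discounted excess of flux over $a$ before absorption. By (8), it contains all states with $J>a$, and the equilibrium mean of $J$ over it is at least $a$. For the Laplacian such domains appear in partial balayage, Ref. [19].

**Energy.** Let $\mathcal E_s(f,g)=s(f,g)+(\sqrt{-L}f,\sqrt{-L}g)$, with domain $\mathcal F$, and write $\mathcal E_s(f)=\mathcal E_s(f,f)$. We use three standard properties of Dirichlet forms, Ref. [20]:

- $\mathcal E_0$ is unchanged when a constant is added to its argument.
- Bounded functions are dense in $\mathcal F$.
- If $f\in\mathcal F$, then $f_\pm\in\mathcal F$ and $\mathcal E_s(f)\ge\mathcal E_s(f_+)+\mathcal E_s(f_-)$.

With $u=(s-L)^{-1}J$, completing the square gives

$$\tilde C(s)=(J,u)=\mathcal E_s(u)=\max_{f\in\mathcal F}\,[\,2(J,f)-\mathcal E_s(f)\,]. \tag{9}$$

Appendix A.1 also gives

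$$\mathcal E_s(w_A,w_B)=\langle w_B\rangle\qquad\text{for }B\subset A. \tag{10}$$

## 3. Zubarev's kernel in terms of first-passage times

**Theorem 1.** *For every dynamics of class (R), every flux and every $s>0$,*

$$\frac{s}{s+\tilde K(s)}=\int_0^\infty 2a\,\big(1-e^{-\Phi_a(s)}\big)\,da+\int_{-\infty}^0 2|a|\,e^{-\Phi_a(s)}\,da. \tag{11}$$

*For any nested domains $\Gamma=B_0\supset B_1\supset\dots\supset B_{n+1}=\varnothing$, put $z_k=\langle e^{-sT_{B_k}}\rangle$ and $y_k=\langle J(X_0)e^{-sT_{B_k}}\rangle$. Then*

$$\frac{s}{s+\tilde K(s)}=\sup\ \sum_{k=0}^n\frac{(y_{k+1}-y_k)^2}{z_{k+1}-z_k}. \tag{12}$$

*The supremum is over all finite nested families, and terms with zero denominator are omitted. If $|J|\le M$, then $n$ boundaries suffice for an error of at most $M^2/(n+1)^2$, in any dimension.*

**Derivation of (11).** Let $\eta$ be an exponential time of rate $s$, independent of the trajectory. Define

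$$m=\sup\{a\in\mathbb Q:\ T_a>\eta\}.$$

This is the highest level whose domain has not been left by the time $\eta$. Since the domains are nested, almost surely

$$\{m>a\}\subset\{T_a>\eta\}\subset\{m\ge a\}. \tag{13}$$

Also $\mathbb P(T_a>\eta\,|X_0)=sw_a(X_0)$. Hence $Z_a$ is the distribution function of $m$, except at countably many $a$, and (7) becomes

$$\mathbb E[(m-a)_+|X_0]=sv_a(X_0). \tag{14}$$

By (5), $v_a+a/s-u=(s-L)^{-1}\mu_a$. This tends to zero in $L^2$ as $a\to-\infty$, because $\mu_a\le(a-J)_+$. Add $a$ to both sides of (14) and pass to the monotone limit. It follows that $m$ is integrable and

$$\mathbb E[m|X_0]=su(X_0),\qquad\langle m\rangle=0. \tag{15}$$

Detailed balance makes $R_{\Omega_a}$ self-adjoint, so (6) gives $\langle v_a\rangle=(J-a,w_a)$. Multiply by $s$ and use (13) and (14):

$$\langle (m-a)1_{\{T_a>\eta\}}\rangle=\langle (J(X_0)-a)1_{\{T_a>\eta\}}\rangle. \tag{16}$$

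Thus $J(X_0)-m$ has mean zero and is orthogonal to $1_{\{m>a\}}$ for a dense set of $a$. Therefore

$$\mathbb E[J(X_0)\,|\,m]=m. \tag{17}$$

In particular, $m$ is square integrable. Equations (15) and (17) give

$$s\tilde C(s)=(J,su)=\langle J(X_0)\,m\rangle=\langle m^2\rangle.$$

Writing $\langle m^2\rangle$ through the distribution function $Z_a$ yields (11).

**Derivation of (12).** Put $d_k=w_{B_k}-w_{B_{k+1}}$. By (10), these functions are mutually orthogonal with respect to $\mathcal E_s$, and

$$s\,\mathcal E_s(d_k)=z_{k+1}-z_k,\qquad s\,\mathcal E_s(u,d_k)=s(J,d_k)=y_{k+1}-y_k.$$

Bessel's inequality shows that every sum in (12) is at most $s\mathcal E_s(u)=s\tilde C(s)$.

Now take $B_k=\Omega_{a_k}$ with $a_1<\dots<a_n$. The events $A_k=\{T_{B_k}>\eta\ge T_{B_{k+1}}\}$ partition the sample space and have probabilities $z_{k+1}-z_k$. By (16) and the vanishing of the means,

$$y_{k+1}-y_k=\langle J(X_0)1_{A_k}\rangle=\langle m1_{A_k}\rangle.$$

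The sum therefore equals $\langle m^2\rangle$ minus the mean conditional variance of $m$ on this partition. On $A_k$ we have $a_k\le m\le a_{k+1}$, with $a_0=-\infty$ and $a_{n+1}=\infty$. The deficit thus tends to zero as the grid becomes fine and wide.

If $|J|\le M$, then $|m|\le M$ by (17). Dividing $[-M,M]$ into $n+1$ equal parts bounds the conditional variance by $M^2/(n+1)^2$. ∎

**Physical meaning.** The kernel has exactly the algebraic form proposed in (1):

$$\tilde K(s)=s\,\frac{r(s)}{1-r(s)},\qquad r(s)=\langle(J(X_0)-m)^2\rangle.$$

The probability of absorption before the time $\eta$ is replaced by the fraction of the flux variance that the absorption level $m$ fails to explain.

Formula (12) does not require solving (5). Any nested boundaries give a guaranteed lower bound on $\tilde C(s)$ from exit times and initial flux values alone. For a finite chain, removing one state at a time gives equality, and (12) reduces to the usual triangular factorization of the resolvent.

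## 4. Connection with EIT and the structure of memory kernels

**A frequency-independent lifetime.** The domains in Theorem 1 depend on $s$, whereas (1) involves one distribution. For $a>0$, let $\Lambda_a^+$ be the increasing limit of $\Omega_a$ as $s\downarrow0$. Let $\Lambda_a^-$ be the same limit for the flux $-J$.

These are the level sets $\{G^\pm>a\}$ of two reaction coordinates,

$$G^\pm(x)=\sup\{a\in\mathbb Q,\ a>0:\ x\in\Lambda_a^\pm\},$$

with the value zero if there is no such $a$. Define the static quantity

$$N=\sum_\pm\int_0^\infty 2a\,\pi(\Lambda_a^\pm)\,da=\langle (G^+)^2\rangle+\langle (G^-)^2\rangle. \tag{18}$$

The *lifetime ensemble* is formed as follows. Choose a sign and a level with probability density $2a\,\pi(\Lambda_a^\pm)/N$. Start the system from $\pi$ conditioned on the chosen domain, and let $T$ be the exit time.

Averages of functions of $T$ refer to this ensemble. Put $P(t)=\mathbb P(T>t)$ and form $\tilde K_{\rm ren}$ by (1), so that $\tilde P=1/(s+\tilde K_{\rm ren})$.

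**Theorem 2.** *For every dynamics of class (R) and every flux, $1\le N\le4$ and*

$$\tau=\frac N2\,\langle T\rangle. \tag{19}$$

*The two sides are finite or infinite together. In particular, $\langle T\rangle/2\le\tau\le2\langle T\rangle$, and neither constant can be improved for this ensemble. For all $s>0$,*

$$\frac18\ \le\ \frac{\tilde C(s)}{\tilde P(s)}=\frac{s+\tilde K_{\rm ren}(s)}{s+\tilde K(s)}\ \le\ 4. \tag{20}$$

The proof is in Appendix A.3, and sharpness is shown by the examples below. The proof gives (19) for each sign separately:

$$\int_0^\infty C(t)\,dt=\int_0^\infty 2a\,\langle T_{\Lambda_a^\pm}\rangle\,da. \tag{21}$$

Every Green–Kubo integral of class (R) is therefore exactly a positive mixture of equilibrium mean FPTs.

**Diffusion in a channel.** Consider a channel of length $\ell$ with reflecting ends, diffusion coefficient $D$ and coordinate $x\in[0,1]$ in units of $\ell$. Let $J$ be strictly decreasing, and put $\bar J(x)=x^{-1}\int_0^xJ$. We show that $G^+=\bar J$.

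Suppose $0<a<\bar J(x_1)$ and $B=[0,x_1)$. As $s\downarrow0$, for $x\in B$,

$$R_B(J-a)(x)\to\frac{\ell^2}{D}\int_x^{x_1}z\,(\bar J(z)-a)\,dz>0.$$

Hence $B\subset\Lambda_a^+$ by (6). Conversely, (8) gives $\bar J(\pi(\Lambda_a^+))\ge a$ whenever the domain has positive measure. Together these give $\Lambda_a^+=\{\bar J>a\}$.

For $J=\sqrt3(1-2x)$ we find $G^+=\sqrt3(1-x)$, and $N=2$ by symmetry. The length $x$ of the chosen domain has density $6x(1-x)$. The mean exit time from it is $x^2\ell^2/3D$. Thus

$$\langle T\rangle=\frac{\ell^2}{3D}\int_0^16x^3(1-x)\,dx=\frac{\ell^2}{10D}.$$

A direct calculation gives $\tau=(\ell^2/D)\int_0^1(x\bar J)^2dx=\ell^2/10D$, in agreement with (19). The end-to-end time $\ell^2/2D$ considered in Ref. [5] is five times larger.

**Sharpness.** In the same channel take $J\propto x^{-\beta}-(1-\beta)^{-1}$ with $0<\beta<1/2$. Then $G^+$ differs from $J/(1-\beta)$ by a constant. Therefore $N\ge(1-\beta)^{-2}$, which tends to 4 as $\beta\to1/2$.

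For a symmetric two-state process with $J=\pm1$, (8) forces $G^\pm=J_\pm$. In this case $N=1$.

**Hamiltonian dynamics.** We first show that (1) must be modified in class (H). By stationarity, the probability of staying in $B$ throughout $[0,t]$ but not throughout $[0,t+h]$ equals the probability of staying throughout $[-t,0]$ but not throughout $[-t,h]$. This does not increase with $t$. Every equilibrium survival function, and every mixture of such functions, is therefore convex and non-increasing.

The equality $\tilde K=\tilde K_{\rm ren}$ would make $C(t)$ such a function. But $C(t)=1-O(t^2)$ when $\langle\dot J^2\rangle<\infty$, so convexity forces $C\equiv1$.

The correct relation is as follows. Construct $\Omega_a$ from (5) with $s-L$ replaced by $s^2-d^2/dt^2$, where the derivative is taken along the trajectory. Build the lifetime ensemble from these domains as before. Let $T_a$ and $T$ be the exit times of the deterministic motion itself.

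**Theorem 3.** *For every dynamics of class (H), every flux and every $s>0$,*

$$\frac{s}{s+\tilde K(s)}=\int_0^\infty2a\,\Big\langle\tanh^2\frac{sT_a}2\Big\rangle\,da+\int_{-\infty}^02|a|\,\Big\langle\cosh^{-2}\frac{sT_a}2\Big\rangle\,da. \tag{22}$$

*For the frequency-independent lifetime, $1\le N\le4$ and*

$$\frac18\Big\langle\tanh^2\frac{sT}2\Big\rangle\le\frac{s}{s+\tilde K(s)}\le4\Big\langle\tanh^2\frac{sT}2\Big\rangle,\qquad \lim_{s\downarrow0}\frac{\tilde C(s)}s=\frac N8\langle T^2\rangle. \tag{23}$$

The proof is in Appendix A.4. It uses no Markov approximation, mixing or separation of time scales.

**Heavy tails.** Put $p=1$ in class (R) and $p=2$ in class (H). The sign $\asymp$ means that the ratio stays between two positive constants.

**Corollary.** *For $0<\alpha<p$, we have $\tilde K(s)\asymp s^{1-\alpha}$ as $s\to0$ if and only if $P(t)\asymp t^{-\alpha}$ as $t\to\infty$.*

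Indeed, by (20) and (23),

$$\frac s{s+\tilde K(s)}\asymp I(s)\equiv\langle\min(1,sT)^p\rangle=s^p\int_0^{1/s}pt^{p-1}P(t)\,dt.$$

The condition on $\tilde K$ is thus equivalent to $I(s)\asymp s^\alpha$. The tail condition implies this by integration.

Conversely, suppose $I(s)\asymp s^\alpha$. The inequality $P(t)\le I(1/t)$ gives the upper bound on the tail. For $0<\epsilon<1$ and large $t$ it follows that

$$c\,\epsilon^\alpha t^{-\alpha}\le I(\epsilon/t)\le(\epsilon/t)^p\int_0^tp\,t'^{\,p-1}P(t')\,dt'+P(t)\le c'\epsilon^pt^{-\alpha}+P(t).$$

A small fixed $\epsilon$ gives the lower bound. ∎

In class (R), this turns the fractional kernel of Ref. [5] into a necessary and sufficient criterion for a heavy lifetime tail.

In class (H), normal transport with $0<\tau<\infty$ corresponds to $\alpha=1$. The same estimates give $P(t)\asymp\tau/t$ with universal constants. The mean lifetime is then infinite, and the relaxation time appears as the amplitude of the tail.

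## 5. Comparative analysis of approaches

Table 1 sets the present results beside the earlier ones.

Table 1

| Approach | Quantity described | Setting | Nature of the relation |
|---|---|---|---|
| Refs. [4, 5] | Relaxation time and kernel of a flux | One boundary | Kernel identity postulated |
| Refs. [7–9] | Correlation times and spectra | Point targets or one dimension | Exact |
| Refs. [10, 11] | Exit law from one set | Reversible chains, rare exit | Approximation with error bounds |
| Ref. [12] | Inverse spectral gap | Reversible chains | Up to a universal constant |
| Theorems 1, 3 | Kernel of any flux at any $s>0$ | Reversible or Hamiltonian | Exact |
| Theorem 2 | Relaxation time of any flux | Reversible | Exact, with a static factor in $[1/2,2]$ |

The limits of the results are as follows.

1. The boundaries are determined by the flux and the dynamics through (5). They need not coincide with a nucleation surface chosen in advance.
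2. The kernel is the equilibrium kernel for a given $\pi$. The nonlinear Maxwell–Cattaneo equation proposed in Ref. [5] is not derived here.
3. The constants $1/8$ and $4$ in (20) and (23) are not claimed to be optimal.
4. A stationary process without detailed balance is covered by Theorem 3 when viewed as the shift on its trajectory space. The domains then lie in that space.

## 6. Conclusion

The link between memory and lifetime postulated in Ref. [5] has been given a proved form for an arbitrary square-integrable flux.

1. Under detailed balance, the memory kernel is determined exactly by the generalized potentials of a nested family of absorbing boundaries, (11). It obeys the variational principle (12).
2. The Maxwell–Cattaneo time is a mean FPT multiplied by a static factor with sharp range $[1/2,2]$, (19). The same lifetime distribution controls the correlation function at all frequencies, (20).
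3. For Hamiltonian motion, the exact identity (22) holds with the weight $\cosh^{-2}(sT/2)$.
4. In both classes, power-law memory and power-law lifetime tails are equivalent, with the exponents given in the Corollary.

## Appendix A. Proofs of the identities

### A.1. The absorbed resolvent

Let $\mathcal F_B$ consist of the functions in $\mathcal F$ that vanish outside $B$. Put $R^{(n)}=(s-L+n1_{\Gamma\setminus B})^{-1}$. By the Feynman–Kac formula,

$$R^{(n)}f(x)=\mathbb E_x\int_0^\infty \exp\Big(-st-n\int_0^t1_{\Gamma\setminus B}(X_{t'})\,dt'\Big)f(X_t)\,dt.$$

Dominated convergence gives $R^{(n)}f\to R_Bf$ in $L^2$. Hence $R_B$ is self-adjoint and preserves positivity.

For $g\in\mathcal F$ we have

$$\mathcal E_s(R^{(n)}f,g)+n(1_{\Gamma\setminus B}R^{(n)}f,g)=(f,g).$$

Taking $g=R^{(n)}f$ bounds both terms on the left by $\langle f^2\rangle/s$. The convergence is therefore also weak in $\mathcal F$, and the limit vanishes outside $B$. Thus

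$$R_Bf\in\mathcal F_B,\qquad \mathcal E_s(R_Bf,g)=(f,g)\quad\text{for all }g\in\mathcal F_B. \tag{A.1}$$

This proves (10). It also shows that $T_B=0$ for a start outside $B$, and that $R_Bf=0$ when $f$ vanishes on $B$.

If $v\ge0$ lies in the domain of $L$, then $v=R^{(n)}[(s-L)v+n1_{\Gamma\setminus B}v]$. Consequently

$$R_B(s-L)v\le v,\quad\text{with equality if }v\in\mathcal F_B. \tag{A.2}$$

### A.2. The obstacle problem

**Existence.** We use the standard penalty method, Ref. [21]. Put $g=J-a$. The map $v\mapsto(s+n-L)^{-1}(g+nv_+)$ is a contraction in $L^2$. Its fixed point $v^n$ satisfies $(s-L)v^n=g+\mu^n$ with $\mu^n=n(v^n)_-$.

Since $v^n\ge-(s+n-L)^{-1}g_-$, we have

$$0\le\mu^n\le n(s+n-L)^{-1}g_-.$$

The right side tends to $g_-$ in $L^2$. Along a subsequence, $\mu^n$ converges weakly to some $\mu$ with $0\le\mu\le g_-$. Then $v^n$ converges weakly to $v=(s-L)^{-1}(g+\mu)$, and $v\ge0$ because $(v^n)_-\to0$.

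Furthermore,

$$(\mu^n,(s-L)^{-1}g)+(\mu^n,(s-L)^{-1}\mu^n)=(\mu^n,v^n)\le0.$$

The quadratic term is weakly lower semicontinuous, so $(\mu,v)\le0$. Hence $\mu v=0$, and (5) is solved.

**Properties (6) and (7).** Applying (A.2) to $v_a$ gives (6), since $\mu_a\ge0$ and $\mu_a$ vanishes on $\Omega_a$. Thus $v_a$ is the largest of the functions $R_B(J-a)$, which proves uniqueness.

For $a<b$, apply (6) at each level with the domain of the other level:

$$(b-a)w_b\le v_a-v_b\le(b-a)w_a\le(b-a)/s.$$

Hence the domains are nested and $\Omega_a=\bigcup_{b>a}\Omega_b$. Also $v_a\le(s-L)^{-1}(J-a)_+\to0$ as $a\to\infty$. Summing the displayed inequalities over a fine partition gives (7).

**Property (8).** Outside $\Omega_a$,

$$J-a+\mu_a=(s-L)v_a=-\lim_{t\downarrow0}t^{-1}e^{tL}v_a\le0.$$

So $J\le a$ there. Averaging (5) gives

$$0\le s\langle v_a\rangle=\langle J-a+\mu_a\rangle\le\langle(J-a)1_{\Omega_a}\rangle.$$

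**Dependence on frequency.** Let superscripts denote the frequency. For $r<s$ and $B=\Omega_a^s$, (A.2) and (6) give

$$v_a^s=R_B^r\,[\,J-a+\mu_a^s-(s-r)v_a^s\,]\le R_B^r(J-a)\le v_a^r.$$

### A.3. Proof of Theorem 2

We treat the sign $+$ and omit it until the two signs are combined. Put $W_a=w_{\Lambda_a}$ and

$$Q(s)=\int_0^\infty2a\langle w_a\rangle\,da,\qquad S(s)=\int_0^\infty2a\langle W_a\rangle\,da.$$

Then $Q\le S$, and $N\tilde P=S^++S^-$ by the definition of the ensemble.

**Step 1. The static factor.** Passing to the limit in (8) gives $G\ge J_+$ and $a\,\pi(G>a)\le\langle J_+1_{\{G>a\}}\rangle$. We now use the Hardy–Littlewood argument. Integration over $0<a<M$ gives

$$\langle\min(G,M)^2\rangle\le2\langle J_+\min(G,M)\rangle.$$

By the Cauchy–Schwarz inequality and the limit $M\to\infty$,

$$\langle J_+^2\rangle\le\langle G^2\rangle\le4\langle J_+^2\rangle.$$

Adding the two signs gives $1\le N\le4$.

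**Step 2. A one-sided variational formula.** By (14) and (17),

$$sQ=\langle m_+^2\rangle=\langle J(X_0)m_+\rangle=s(J,v_0).$$

For $f\ge0$ in $\mathcal F$, (5) gives $(J,f)\le\mathcal E_s(v_0,f)$, with equality at $f=v_0$. Completing the square,

$$Q(s)=\max_{f\in\mathcal F,\ f\ge0}\,[\,2(J,f)-\mathcal E_s(f)\,]. \tag{A.3}$$

Use $f=u_+$ for the flux $J$ and $f=u_-$ for the flux $-J$. Since $\mathcal E_s(u)\ge\mathcal E_s(u_+)+\mathcal E_s(u_-)$, (9) gives

$$\tilde C\le Q^++Q^-\le S^++S^-. \tag{A.4}$$

As $s\downarrow0$, the maxima (9) and (A.3) increase to the suprema of $2(J,f)-\mathcal E_0(f)$ over all $f$ and over $f\ge0$, respectively. This functional is unchanged by adding a constant to $f$, and bounded functions are dense. The two suprema therefore coincide, and

$$Q(s)\uparrow\tau. \tag{A.5}$$

**Step 3. An inequality for the limiting domains.** Let $V_a$ be the increasing limit of $v_a^r$ as $r\downarrow0$, possibly infinite. For $r<s$ we have $v_a^r\in\mathcal F_{\Lambda_a}$. Equations (A.1) and (5) give

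$$\langle v_a^r\rangle=\mathcal E_s(W_a,v_a^r)=(W_a,J-a+\mu_a^r)+(s-r)(W_a,v_a^r).$$

The product $W_a\mu_a^r$ is bounded by $|J-a|/s$ and vanishes outside $\Lambda_a\setminus\Omega_a^r$. Its mean therefore tends to zero as $r\downarrow0$. Since $0\le sW_a\le1$, monotone convergence yields

$$(J-a,W_a)\ \ge\ \langle V_a(1-sW_a)\rangle\ \ge\ 0. \tag{A.6}$$

**Step 4. All frequencies.** By (10), the map $a\mapsto W_a$ is bounded in $\mathcal F$ and continuous outside a countable set. Put $U=\int_0^MW_a\,da$. Equation (10) gives

$$\mathcal E_s(U)=\int_0^M2a\langle W_a\rangle\,da.$$

Integration of (A.6) gives $(J,U)\ge\mathcal E_s(U)/2$. On the other hand,

$$(J,U)=\mathcal E_s(u,U)\le[\tilde C\,\mathcal E_s(U)]^{1/2}.$$

Hence $\mathcal E_s(U)\le4\tilde C$, and the limit $M\to\infty$ gives $S\le4\tilde C$. Together with (A.4),

$$\tilde C\le N\tilde P\le8\tilde C.$$

Step 1 now gives (20).

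**Step 5. Zero frequency.** Let $\theta_a$ be the increasing limit of $\langle w_a^s\rangle$ as $s\downarrow0$. It is non-increasing in $a$, and $\theta_a\le\langle T_{\Lambda_a}\rangle$. By (A.5) and (7),

$$\int_0^\infty2a\,\theta_a\,da=\tau,\qquad\langle V_a\rangle=\int_a^\infty\theta_b\,db.$$

If $\tau=\infty$, this already proves (21).

Otherwise $\langle V_a\rangle<\infty$ for all $a>0$. For $0<a<b$, (6) and (A.6) give

$$\langle V_a\rangle\ge\langle v_a^s\rangle\ge(J-a,W_b)\ge\langle V_b(1-sW_b)\rangle+(b-a)\langle W_b\rangle.$$

Thus $\langle W_b\rangle$ stays bounded as $s\downarrow0$. The function $W_b$ increases to the integrable function $\mathbb E_xT_{\Lambda_b}$, so $sW_b\to0$ almost everywhere. Dominated convergence gives

$$(b-a)\langle T_{\Lambda_b}\rangle\le\langle V_a\rangle-\langle V_b\rangle\le(b-a)\theta_a.$$

Letting $a\uparrow b$ shows that $\langle T_{\Lambda_b}\rangle=\theta_b$ at every continuity point of $\theta$. This proves (21). Adding the two signs gives $N\langle T\rangle=2\tau$, which is (19). ∎

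### A.4. Proof of Theorem 3

**An auxiliary reversible process.** Let $\xi_t$ be an independent Brownian motion with variance $2t$, and put $Y_t=\phi_{\xi_t}(X_0)$. This process belongs to class (R), because the Gaussian kernel is even and the flow preserves $\pi$. Its generator is the second derivative along the trajectory.

Its resolvent at frequency $s^2$ is the integral along the flow with weight $e^{-s|t|}/2s$. Since $C(t)$ is even,

$$s^2\tilde C_Y(s^2)=s\tilde C(s). \tag{A.7}$$

**Comparison of exit times.** We claim that for every domain $B$,

$$\langle e^{-s^2T_B^Y}\rangle=\langle\cosh^{-2}(sT_B/2)\rangle. \tag{A.8}$$

Let $T^+=T_B$, and let $T^-$ be the corresponding time for the reversed flow. Brownian occupation measure has a continuous density, which becomes positive at a point immediately after that point is hit. Therefore $T_B^Y$ is the exit time of $\xi$ from $(-T^-,T^+)$.

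Solving $\psi''=s^2\psi$ on this interval gives

$$\mathbb E[e^{-s^2T_B^Y}|X_0]=\frac{\cosh[s(T^+-T^-)/2]}{\cosh[s(T^++T^-)/2]}, \tag{A.9}$$

where infinite times are understood as limits.

Along a fixed trajectory, let $F\subset\mathbb R$ be the support of the measure $1_{\Gamma\setminus B}(X_t)\,dt$. Its complement consists of open sojourn intervals. At all but countably many points of $F$ we have $T^\pm=0$, so both (A.9) and $\cosh^{-2}(sT^+/2)$ equal one. In particular, $T_B=0$ almost surely for a start outside $B$.

Over a sojourn of finite length $h$, both functions have the same integral, $(2/s)\tanh(sh/2)$. Over any part of any sojourn, each has integral at most $2/s$. Their integrals over $[0,t]$ thus differ only through the two end sojourns, by at most $4/s$. Average over $\pi$, divide by $t$ and let $t\to\infty$. Stationarity gives (A.8).

**Completion.** Apply Theorem 1 to $Y$ at frequency $s^2$. Equations (A.7) and (A.8) give (22).

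In the lifetime ensemble, (A.8) gives $s^2\tilde P_Y(s^2)=\langle\tanh^2(sT/2)\rangle$. Hence (20) for $Y$ gives the inequalities in (23). Monotone convergence as $s\downarrow0$ gives $\langle T^Y\rangle=\langle T^2\rangle/4$, and (19) for $Y$ gives the limit in (23). ∎
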